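\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\subjclass[2020]{14R05 14R25 14E05 14P25 14J26}
\keywords{affine line; birational diffeomorphism; fake real plane; real Kodaira dimension; Abhyankar-Moh}
\title{Rectifiable lines in the real affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

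\begin{abstract}
We characterize the rational smooth embeddings of the real affine line in the real affine plane which can be straightened by a birational diffeomorphism: the complement must have negative real Kodaira dimension, and an odd integer attached to the embedding must equal $1$. It follows that non-rectifiable embeddings of degree $d$ exist exactly when $d\geq4$. We also prove that a fake real plane of negative Kodaira dimension is birationally diffeomorphic to the affine plane if and only if its $\A^1$-fibration has at most one multiple fiber.
\end{abstract}
\maketitle

\section*{Introduction}

The Abhyankar-Moh Theorem \cite{AM75} straightens every closed embedding of the affine line in the affine plane, in characteristic zero. Dubouloz and Mangolte \cite{DM21} asked what remains of it over $\R$ when polynomials are replaced by rational functions without real poles. A \emph{rational smooth embedding} $f:\A^1_\R\dashrightarrow\A^2_\R$ is a parametrization of a rational curve $C\subset\A^2_\R$ which is smooth at its real points and whose only real place at infinity is $f(\infty)$; see \cite[Lemma 14]{DM21}. Its degree is the degree of $C$. A \emph{birational diffeomorphism} is a real birational map which is defined at all real points, as is its inverse. Two embeddings are \emph{equivalent} if a birational diffeomorphism of $\A^2_\R$ maps one image onto the other, and $f$ is \emph{rectifiable} if it is equivalent to a line.

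A weaker property involves the smooth real surfaces with real locus $\R^2$, with $\mathbb{Q}$-acyclic complexification and of negative Kodaira dimension. By \cite[Theorem 4.1]{DM17}, these are the smooth surfaces with an $\A^1$-fibration $S\to\A^1_\R$ whose singular fibers are real, of odd multiplicity, and supported on an affine line. We call them \emph{fibered models} of $\R^2$. The embedding $f$ is \emph{biddable} if a birational diffeomorphism $\A^2_\R\dashrightarrow S$ to a fibered model maps $C$ onto the support of a fiber.

The main theorem of \cite{DM21} provides a non-biddable, hence non-rectifiable, embedding of each degree $d\geq5$. The obstruction is that the real Kodaira dimension $\kappa_\R(\A^2_\R\setminus C)$ of Blanc and Dubouloz \cite{BD18} is non-negative. Three problems were left open there: whether two particular types of quartics are rectifiable, whether $\kappa_\R=-\infty$ implies biddability (Question 22), and whether biddability implies rectifiability (Question 25). We settle all three.

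\begin{mainthm}\label{A}
Let $f$ be a rational smooth embedding with image $C$.

a) $f$ is biddable if and only if $\kappa_\R(\A^2_\R\setminus C)=-\infty$.

b) Suppose that a birational diffeomorphism maps $C$ onto a fiber of a fibered model $S$. Then $S$ has at most one multiple fiber. Let $m(f)$ be its multiplicity if it exists and is not the image of $C$, and let $m(f)=1$ otherwise. The odd integer $m(f)$ depends only on the equivalence class of $f$.

c) $f$ is rectifiable if and only if $\kappa_\R(\A^2_\R\setminus C)=-\infty$ and $m(f)=1$.
\end{mainthm}

\begin{mainthm}\label{B}
A non-rectifiable rational smooth embedding of degree $d$ exists if and only if $d\geq4$, and it can then be chosen biddable. Every odd positive integer occurs as $m(f)$. The embeddings of degree at most four form exactly three equivalence classes.
\end{mainthm}

For instance, the quartic $t\mapsto\left(t^2,\;t+\frac1{1+t^2}\right)$ is not rectifiable. The same method applies to the fibered models themselves.

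\begin{mainthm}\label{C}
A fibered model $S$ is birationally diffeomorphic to $\A^2_\R$ if and only if it has at most one multiple fiber. If it has at least two, their multiplicities are invariant under birational diffeomorphisms between fibered models. If it has at least three, every such birational diffeomorphism preserves the fibrations and induces an affine map of their bases.
\end{mainthm}

The ``if'' part is \cite[Theorem 4.9 and Corollary 4.10]{DM17}. The converse answers the question at the end of \cite[\S2.1]{DM16}, and gives a negative answer to the case $\kappa_\R=-\infty$ of the uniqueness question in the introduction of \cite{BD18}.

The idea of extracting invariants of embeddings from fibered models is due to Dubouloz and Mangolte. The first preprint version of \cite{DM21} announced invariants derived from the topology of these models, but the final version does not contain them. Here the invariance of $m(f)$ comes from a rigidity theorem, proved by a Noether-Fano argument in the spirit of \cite{Is96}. The only links it needs are a special case of the real quintic transformations of Ronga and Vust \cite{RV05}. The proof of Theorem \ref{A}\,a) adapts to $\R$ the adjunction method of Fujita, Miyanishi-Sugie and Russell \cite{Fu79,MS80,Ru81}, used for plane curves by Kumar and Murthy \cite{KM83}.

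Section 1 sets up the language of real pairs and their rulings. Section 2 proves the rigidity theorem and Theorem \ref{C}, and Section 3 proves Theorem \ref{A}. The examples of Section 4 and the classification of Section 5 give Theorem \ref{B}.

\section{Preliminaries}

Surfaces and morphisms are defined over $\R$. Points and components of divisors are geometric ones, and are called \emph{real} when they are fixed by conjugation. A curve and its proper transforms have the same name.

\subsection{Real pairs and birational diffeomorphisms}

\begin{defn}
A \emph{real pair} $(V,B)$ consists of a smooth projective $\R$-rational surface $V$ and a non-empty SNC divisor $B$ whose components are real and isomorphic to $\PP^1_\R$, and whose dual graph is a tree. A \emph{modification} of $(V,B)$ is obtained by a sequence of blow-ups of two kinds: of a real point of $B$, the exceptional curve being added to $B$; and of a pair of conjugate non-real points, $B$ being replaced by its proper transform.
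\end{defn}

A modification does not change $(V\setminus B)(\R)$. Conversely, the minimal resolution of a birational diffeomorphism $V_1\setminus B_1\dashrightarrow V_2\setminus B_2$ is a modification of both pairs, because all real base points lie on the boundaries (compare \cite[\S2]{BD18}).

We write $\A^2_\R=\PP^2_\R\setminus L_\infty$. Let $C$ be the image of a rational smooth embedding. Resolving the singularities of $C\cup L_\infty$ and removing the non-real intersections of real components gives a modification $(V,B)$ of $(\PP^2_\R,L_\infty)$ such that $(V,B+C)$ is a real pair. By the definition in \cite{BD18},
\[
\kappa_\R(\A^2_\R\setminus C)=\kappa(V,K_V+B+C).
\]

Let $P(V)$ be the $\F_2$-vector space obtained as the quotient of $\Pic(V)$ by the classes $D+\overline D$, where $D\in\Pic(V_\C)$. Blowing up a real point adds the exceptional curve as a new basis vector, and blowing up a conjugate pair leaves $P(V)$ unchanged. Hence
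\begin{equation}\label{basis}
\text{if $(V,B)$ is a modification of $(\PP^2_\R,L_\infty)$, the components of $B$ are a basis of $P(V)$.}
\end{equation}

\subsection{Rulings and fibered models}

\begin{defn}
A \emph{ruling} of a real pair $(V,B)$ is a $\PP^1$-fibration $\pi:V\to\PP^1_\R$ whose fiber class $F$ satisfies $B\cdot F=1$. Its \emph{section} $H$ is the horizontal component of $B$. Let $F_p$ be the fiber over a real point $p$. Its \emph{real part} is the sum of its real components, with their multiplicities. Its \emph{inner components} are its real components not contained in $B$. It is \emph{special} if it has no inner component of multiplicity one. The ruling is \emph{simple} if each real fiber has at most one inner component.
\end{defn}

A ruling lifts to every modification, with the same inner components and multiplicities. The minimal completion of a fibered model is a real pair with a simple ruling; see \cite[\S4.1.1]{DM17} and \cite[Lemma 4]{DM21}. Its special fibers are the fiber at infinity, which has no inner component, and the multiple fibers.

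Given a ruling, let $\sigma:V\to\F$ be the morphism to a $\PP^1$-bundle which contracts all components of fibers that are disjoint from $H$. Let $q_j$, $j\in J$, be the points it blows up, including infinitely near ones, and let $E_j$ be the total transforms of their exceptional curves. No $q_j$ lies on $H$. We call $q_j$ \emph{free} or \emph{satellite} according as it lies on one or two components of the fiber when it is blown up.

\begin{lem}\label{model}
Let $\pi$ be a ruling of a modification $(V,B)$ of $(\PP^2_\R,L_\infty)$. Then exactly one real fiber has no inner component, and every other real fiber has exactly one, of odd multiplicity. There is a birational diffeomorphism from $\A^2_\R$ to a fibered model which identifies $\pi$ with its fibration, and the inner components with its real fibers.
\end{lem}

\begin{proof}
Using $\sigma$, we see that $P(V)$ is generated by $H$, $F$ and the real components of real fibers, subject to the relations equating $F$ with the real part of each real fiber. By \eqref{basis}, its quotient by the components of $B$ is zero. If every real fiber had an inner component of odd multiplicity, $F$ would be non-zero in this quotient. So the relation of some fiber reads $F=0$ in the quotient. The vanishing of the quotient now forces each real fiber to have either no inner component or a single one of odd multiplicity, and the first case occurs. If it occurred twice, we would get a linear relation between the components of $B$, contrary to \eqref{basis}.

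Let $V_1$ be the blow-up of $\F$ at the real points $q_j$ only. Then $V\to V_1$ is an isomorphism near all real points. An inner component meets $B$ exactly once, since $B$ is connected and $H\cup F_p$ is a tree. So $V_1\setminus B$ is a fibered model.
\end{proof}

Thus an embedding with image $C$ is biddable if and only if some modification $(V,B)$ of $(\PP^2_\R,L_\infty)$ has a ruling in which $C$ is contained in a fiber. We call such a ruling \emph{adapted}. It is then also a simple ruling of the real pair $(V,B+C)$.

\subsection{Components of singular fibers}\label{vectors}

The following computations are classical; see \cite{FJ04} for a systematic account. For a component $G$ of multiplicity $m_G$ in a fiber $F_p$, $p\in\PP^1(\C)$, put
\[
v_G=\Big(\frac{\ord_GE_j}{m_G}\Big)_{j\in J}\in[0,1]^J,\qquad
A(G)=1+\sum_j\ord_GE_j,\qquad
\gamma(G)=\sum_jv_{G,j}(1-v_{G,j})+\frac1{m_G}.
\]
So $A(G)$ is the log discrepancy of $G$ over $\F$. We give $\R^J$ its standard scalar product and basis $(\mathbf e_j)$.

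The points $q_j$ with $v_{G,j}\neq0$ form a sequence of infinitely near points, the last of which has exceptional curve $G$. The sequence is empty if $G$ meets $H$. We say that $G$ is \emph{monomial} if no free point follows a satellite point in it. In that case choose a parameter $x$ at $p$ and a fiber coordinate $u$ on $\F\setminus H$ such that the section $u=0$ passes through the free points. We take $x,u$ real if $G$ is real. Then $G$ is obtained by blowing up nodes of the total transforms of $xu=0$. Its \emph{exponents} $m=\ord_Gx=m_G$ and $c=\ord_Gu$ are coprime, and $A(G)=m+c$.

\begin{lem}\label{gamma}
a) If $D$ is monomial with exponents $(m,c)$, then $v_D\cdot v_G=\min(c/m,\ord_G(u)/m_G)$ for every component $G$ of the same fiber.

b) We have $\gamma(G)\geq1$, with equality if and only if $G$ is monomial.
\end{lem}

\begin{proof}
a) For general $t$, the proper transform of $u^m=tx^c$ meets the fiber transversally at a single general point of $D$. So this curve has multiplicity $mv_{D,j}$ at $q_j$. The order of its equation along $G$ is therefore $m\,m_G\,v_D\cdot v_G$. It also equals $\min(m\ord_Gu,\,c\,m_G)$.

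b) If $G$ is monomial, then $\sum_jv_{G,j}=(m+c-1)/m$ and $|v_G|^2=c/m$, so $\gamma(G)=1$. In general, the assertion concerns only a smooth curve germ and a sequence of infinitely near points, and we use induction on its length. Let $q$ be the first free point following a satellite point. It lies on a monomial component $D$ of multiplicity $m'\geq2$, and $m_G=m'd$ for an integer $d$. The coordinates of $v_G$ at the points before $q$ are those of $v_D$. The remaining ones are $v'_j/m'$, where $v'\neq0$ is the vector of $G$ relative to the germ of $D$ at $q$. Hence
\[
\gamma(G)=1-\frac1{m'}+\frac1{m'}\Big(\sum_jv'_j\Big(1-\frac{v_j'}{m'}\Big)+\frac1d\Big)>1,
\]
because $\sum_jv_j'(1-v_j')+1/d\geq1$ by induction.
\end{proof}

\section{Rulings with at least three special fibers}

\begin{thm}\label{rigid}
Let $\pi$ be a simple ruling of a real pair $(V,B)$ with at least three special fibers, and let $\pi'$ be any ruling of $(V,B)$. Then $\pi'$ is simple, it has the same section as $\pi$, and the special fibers of $\pi$ and of $\pi'$ have the same real parts. If $\pi$ has at least four special fibers, then $\pi$ and $\pi'$ have the same fibers.
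\end{thm}

Let $F$ and $F'$ be the fiber classes and let $\mu=F\cdot F'$. If $\mu=0$, the rulings have the same fibers. We assume $\mu>0$ and proceed in three steps. We first select one component in each fiber of $\pi$. We then show that there are exactly three special fibers, and that the selected components define a weak del Pezzo surface of degree two. Finally we find on this surface a ruling with smaller $\mu$. The notation of \S\ref{vectors} refers to $\pi$.

\subsection{Selection of components}

Put
\[
M=F'/\mu,\qquad e=-H^2,\qquad \epsilon=M\cdot H\in\{0,1/\mu\},\qquad \lambda=(M\cdot E_j)_{j\in J}.
\]
For a component $G$ of a fiber, let $b_G\in\{0,1\}$ be its coefficient in $B$, and put
\[
w_G=m_G\,M\cdot G\geq0,\qquad \ell(G)=\frac{A(G)-1+b_G}{m_G}=\sum_jv_{G,j}+\frac{b_G}{m_G}.
\]
The weights $w_G$ add up to $1$ in each fiber, and $\lambda=\sum_Gw_Gv_G$. We have
\[
M\equiv H+(e+\epsilon)F-\sum_j\lambda_jE_j,\qquad K_V+B+H\sim-(e+2)F+\sum_Gm_G\,\ell(G)\,G.
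\]
The equalities $M^2=0$ and $(K_V+B)\cdot M=-1/\mu$ therefore give
\begin{equation}\label{noether}
|\lambda|^2=e+2\epsilon,\qquad \Lambda:=\sum_Gw_G\,\ell(G)=e+2+\epsilon-\frac1\mu\leq e+2.
\end{equation}
Let $\phi(G)=\ell(G)-2\lambda\cdot v_G$. This function is invariant under conjugation.

\begin{lem}\label{select}
If $p$ is real, the minimum of $\phi$ on the components of $F_p$ is attained at a real component, or at the exceptional curve of a non-real free point lying on a component of $B$.
\end{lem}

\begin{proof}
Let $\phi_0$ be the minimum of $\phi$ on the components of these two kinds, and let $\nu(G)=m_G(\phi(G)-\phi_0)$. We show that $\nu(G)\geq0$ for the other components, by induction on the order of the blow-ups. If $G$ is the exceptional curve of a non-real point $q_j$, then
\[
\nu(G)=\sum_{G'\ni q_j}\big(\nu(G')-b_{G'}\big)+1-2\lambda_j.
\]
The divisors $E_j$ and $\overline E_j$ have disjoint supports, so $F_p\geq E_j+\overline E_j$ and $\lambda_j\leq1/2$. This suffices if $q_j$ lies on no component of $B$. Otherwise $q_j\in D\cap G'$, with $D\subset B$ and $G'$ non-real. The first non-real point $q_i$ preceding $q_j$ is a free point of $D$. Its exceptional curve is of the second kind, so $\nu(D)-2\lambda_i\geq0$. Since $E_i\geq E_j$, we have $\lambda_j\leq\lambda_i$. Thus $\nu(G)=\nu(G')+\nu(D)-2\lambda_j\geq0$.
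\end{proof}

For each $p\in\PP^1(\C)$, select a component $G_p$ of $F_p$ which minimizes $\phi$. We do so as in Lemma \ref{select} if $p$ is real, and with $G_{\overline p}=\overline G_p$ otherwise. Put
\[
z_p=\begin{cases}\frac12\big(v_{G_p}+v_{\overline G_p}\big)&\text{if $p$ is real,}\\ v_{G_p}&\text{otherwise,}\end{cases}
\qquad g_p=\ell(G_p)-|z_p|^2.
\]
Both vanish for almost all $p$, and $\lambda\cdot z_p=\lambda\cdot v_{G_p}$.

\begin{lem}\label{local}
a) For each $p$, either $g_p=0$ or $g_p\geq1/2$. If $g_p=0$, then $G_p$ has multiplicity one, and it is an inner component when $p$ is real. In particular $g_p\geq1/2$ if $F_p$ is special.

b) Suppose that $F_p$ is special and $g_p<1$. Then $G_p$ is the exceptional curve of a free point on a monomial component $D\subset B$. If $(m,c)$ are the exponents of $D$, then
\[
\ell(G_p)=1+\frac cm,\qquad g_p=1-\frac1n,
\]
where either $G_p$ is inner, $m\geq2$ and $n=m^2$, or $G_p$ is non-real and $n=2m^2$.

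c) If $g_p=0$, or in the situation of b), every component $G$ of $F_p$ satisfies
\[
z_p\cdot v_G\leq|z_p|^2\qquad\text{and}\qquad \ell(G)-z_p\cdot v_G\geq g_p.
\]
\end{lem}

\begin{proof}
If $G_p\subset B$, then $g_p=\gamma(G_p)\geq1$. If $p$ is non-real or $G_p$ is inner, then $g_p=\gamma(G_p)-1/m_{G_p}$. This is at least $1/2$ when $m_{G_p}\geq2$. It is $0$ when $m_{G_p}=1$, for then $v_{G_p}\in\{0,1\}^J$.

An inner component of multiplicity at least two is the exceptional curve of a free point on a component of $B$. Indeed, the other real components of its fiber lie in $B$, and the exceptional curve of a satellite point would disconnect $B$.

It remains to consider $p$ real and $G_p$ either inner of multiplicity at least two, or non-real. In both cases $G_p$ comes from a free point $q$ on some $D\subset B$, of multiplicity $m$ say. Indexing the basis vectors by the points, we have $z_p=v_D+\zeta$, with $\zeta$ orthogonal to $v_D$ and
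\[
\zeta=\frac{\mathbf e_q}{m}\quad\text{if $G_p$ is inner},\qquad \zeta=\frac{\mathbf e_q+\mathbf e_{\overline q}}{2m}\quad\text{otherwise}.
\]
So $|\zeta|^2=1/n$ with $n=m^2$ or $2m^2$ respectively. Also $\ell(G_p)=A(D)/m$, and $g_p=\gamma(D)-1/n\geq1/2$. Since $m^2\gamma(D)$ is an integer, $g_p<1$ forces $\gamma(D)=1$, so $D$ is monomial by Lemma \ref{gamma}. This proves a) and b).

If $g_p=0$, assertion c) follows from $z_p\in\{0,1\}^J$ and $v_G\in[0,1]^J$. In the situation of b), we have $F_p\geq mE_q$, so the coordinate of $v_G$ at $q$ is at most $1/m$. If $q$ is non-real, one of the coordinates at $q$ and $\overline q$ vanishes. Hence $\zeta\cdot v_G\leq1/n$, and Lemma \ref{gamma} gives
\[
z_p\cdot v_G\leq\min\Big(\frac cm,\frac{\ord_Gu}{m_G}\Big)+\frac1n,
\]
where $(x,u)$ are real coordinates for $D$. The first inequality follows, as $|z_p|^2=c/m+1/n$.

For the second one we need $A(G)-1+b_G\geq m_G+\ord_Gu$. Since $xu=0$ has normal crossings, $A(G)\geq m_G+\ord_Gu$. Equality holds only if $G$ is the original fiber or is obtained by blowing up nodes of the total transforms of $xu=0$. Such a $G$ is real, and it has multiplicity one unless it comes from a satellite point. It is therefore not the inner component of the special fiber $F_p$. So $b_G=1$ in the case of equality.
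\end{proof}

\subsection{Numerical constraints}

Put
\[
z=\sum_pz_p,\qquad \Delta=|\lambda-z|^2,\qquad \delta=2-\sum_pg_p,\qquad k=e+2-\sum_p\ell(G_p)=\delta+e-|z|^2.
\]

\begin{lem}\label{global}
There are exactly three special fibers $F_{p_1},F_{p_2},F_{p_3}$, and $g_p=0$ for all other $p$. Each $G_{p_i}$ is the exceptional curve of a non-real point on a component $D_i\subset B$ of multiplicity one. Moreover $|z|^2=e+1/2$ and $\Delta<1/2$.
\end{lem}

\begin{proof}
By the choice of $G_p$, we have $\sum_p\phi(G_p)\leq\sum_Gw_G\phi(G)$, that is,
\[
\sum_p\ell(G_p)-2\lambda\cdot z\leq\Lambda-2|\lambda|^2.
\]
With \eqref{noether}, this gives
\begin{equation}\label{Delta}
0\leq\Delta\leq\delta-\epsilon-\frac1\mu<\delta.
\end{equation}
So $\sum_pg_p<2$. By Lemma \ref{local}\,a) there are exactly three special fibers, they have $g_{p_i}<1$, and all other $g_p$ vanish. Write $g_{p_i}=1-1/n_i$ as in Lemma \ref{local}\,b). No $n_i$ equals $3$, and $\sum 1/n_i>1$. We may thus assume that $n_1=n_2=2$. Then $\delta=1/n_3\leq1/m^2$, where $(m,c)$ are the exponents at $p_3$. Every $\ell(G_p)$ with $p\neq p_3$ is an integer, so $k\equiv-c/m\pmod{\mathbb Z}$.

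Multiply the inequalities of Lemma \ref{local}\,c) by $w_G$ and add them over all components of all fibers. This yields
\[
\lambda\cdot z\leq|z|^2\qquad\text{and}\qquad\lambda\cdot z\leq\Lambda-2+\delta\leq e+\delta.
\]
As $|\lambda|^2\geq e$, these two bounds give respectively
\[
\Delta\geq e-|z|^2=k-\delta\qquad\text{and}\qquad\Delta\geq|z|^2-e-2\delta=-k-\delta.
\]
Hence $|k|<2\delta\leq2/m^2$ by \eqref{Delta}. If $m\geq2$, this contradicts $|k|\geq1/m$, which holds because $m$ and $c$ are coprime. So $m=1$, $n_3=2$ and $\delta=1/2$. Now $k$ is an integer with $|k|<1$, so $k=0$ and $|z|^2=e+1/2$.
\end{proof}

\subsection{Lowering the degree}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $\mu>0$. By Lemma \ref{global}, $\pi$ has exactly three special fibers, which proves the last assertion. By induction on $\mu$, it suffices to find a simple ruling $\pi_1$ with section $H$, whose special fibers have the same real parts as those of $\pi$, and whose fiber class satisfies $F_1\cdot F'<\mu$.

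Contract all components of fibers except $D_1,D_2,D_3$ and the $G_p$ with $p\neq p_i$. The curves we keep have multiplicity one and form a conjugation-invariant set, so we get a real $\PP^1$-bundle. A component $G$ of multiplicity one is reached from $\F$ by $|v_G|^2$ elementary transformations centered off $H$. On the new bundle, therefore,
\[
H^2=-e+|z|^2-\tfrac32=-1.
\]
Let $Z$ be its blow-up at the three pairs of non-real points corresponding to $G_{p_i}$ and $\overline G_{p_i}$. Then $V$ dominates $Z$, and the image of $B$ is $H+D_1+D_2+D_3$. On $Z$ we have
\[
H^2=-1,\qquad D_i^2=-2,\qquad -K_Z\sim2H+D_1+D_2+D_3,\qquad K_Z^2=2.
\]
So $Z$ is a weak del Pezzo surface, of real Picard rank $5$.

Let $N$ be the pull-back of $-K_Z/2$ to $V$. Among the components of fibers, it meets only the $G_p$ and their conjugates, with degree $1/2$ in the special fibers and $1$ elsewhere. Hence $N\cdot F=1$ and $(N\cdot E_j)_j=z$. It follows that $(M-N)^2=-\Delta$. Since $M^2=0$ and $N^2=1/2$, we get $-K_Z\cdot M=1/2+\Delta$. Put $F_1=-2K_Z-F$. Then
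\begin{equation}\label{drop}
F_1\cdot M=2\Delta<1,\qquad(-K_Z-F)\cdot M<0.
\end{equation}

We have $F_1^2=0$ and $K_Z\cdot F_1=-2$, so $F_1$ is effective by Riemann-Roch. Let us check that it is non-negative on the negative curves of $Z_\C$. A $(-2)$-curve $R$ other than the $D_i$ would be orthogonal to $K_Z$ and to the $D_i$. Then $R+\overline R$ would be a positive multiple of $-K_Z-F$, which is impossible by \eqref{drop}, as $M$ is nef. Next, $F_1\cdot D_i=0$. Finally let $R$ be a $(-1)$-curve. The classes $K_Z+F$ and $K_Z+2R$ lie in the negative definite lattice $K_Z^\perp$ and have squares $-2$ and $-6$. So $(2F\cdot R-2)^2\leq12$, and $F_1\cdot R=2-F\cdot R\geq0$.

Thus $F_1$ is nef and defines a real $\PP^1$-fibration $\pi_1$ on $Z$. Since $F_1\cdot H=1$ and $F_1\cdot D_i=0$, it lifts to a ruling of $(V,B)$ with section $H$. The curves $D_i$ meet $H$, so they have multiplicity one in three distinct fibers. As the real Picard rank is $5$, each of these fibers has exactly one further Galois orbit of components on $Z$, and all other fibers are smooth. Since $D_i^2=-2$, this orbit is a pair of disjoint conjugate $(-1)$-curves, and it has no real point.

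The real curves contracted by $V\to Z$ lie over real points. So for both $\pi$ and $\pi_1$, the real part of the fiber containing $D_i$ is the real part of the total transform of $D_i$. Because $\pi$ is simple, a real contracted curve which is not in $B$ lies over some $D_i$. Each other real fiber of $\pi_1$ therefore has exactly one inner component, of multiplicity one. By \eqref{drop}, $\pi_1$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A birational diffeomorphism between two fibered models gives two rulings on a common modification of their completions. If the first model has $r$ multiple fibers, its ruling has $r+1$ special fibers, and only the fiber at infinity has no inner component. Theorem \ref{rigid} applies when $r\geq2$ and gives the assertions on invariance. In particular the second model is not $\A^2_\R$, whose ruling by parallel lines has a single special fiber. The case $r\leq1$ is \cite[Theorem 4.9 and Corollary 4.10]{DM17}.
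\end{proof}

\section{Biddable and rectifiable lines}

\subsection{Real Kodaira dimension: a criterion for biddability}

A \emph{contractible curve} is a real $(-1)$-curve or a pair of disjoint conjugate $(-1)$-curves. We use the following known facts about a smooth projective $\R$-rational surface $V$, with canonical class $K$ and real Picard rank $\rho$. See \cite{Ko97} for the first two, and \cite{Fu79} or \cite[\S5]{Fn12} for the third.
\begin{itemize}
\item If $\rho\geq3$, every $K$-negative extremal ray is spanned by a contractible curve.
\item If $\rho\leq2$, then $V$ is $\PP^2_\R$, a Hirzebruch surface $\F_n$, the quadric $Q$ with $Q(\R)=S^2$, or the blow-up of $Q$ at a real point or at a conjugate pair.
\item If $B$ is an SNC divisor and $\kappa(V,K+B)=-\infty$, then $K+B$ is not pseudo-effective.
\end{itemize}

Let $(V,B)$ be a real pair and $U=V\setminus B$. A contractible curve is \emph{removable} if each of its components $\Gamma$ satisfies $\Gamma\cdot B\leq1$. A \emph{fibration} of $U$ will be a morphism $U\to\PP^1_\R$ whose generic fiber is the affine line. The point at infinity of that fiber is a real divisorial valuation $H$. The fibration is \emph{toric} if $H$ has log discrepancy zero for $(V,B)$, that is, if $H$ is a component of $B$ or is obtained by blowing up nodes.

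If $B$ is reducible and has a tip $D$ with $D^2\geq0$, then $U$ has a toric fibration. Indeed, blow up the node on $D$ repeatedly until $D^2=0$, and take the pencil $|D|$.

\begin{prop}\label{minimal}
Let $(V,B)$ be a real pair without removable curves, such that $\kappa(V,K+B)=-\infty$ and $U(\R)$ is disconnected. Then either $U$ has a toric fibration, or $B$ is irreducible and $B^2>0$.
\end{prop}

\begin{proof}
Step 1) Suppose that $\rho\leq2$. Each surface in the list above has at most one real curve of negative self-intersection. So if $B$ is reducible, one of its tips is non-negative. If $B$ is irreducible and $B^2\leq0$, there are three possibilities. Either $B$ is the negative section or a fiber of some $\F_n$, or it is the exceptional curve over a real point of $Q$, or it is a fiber of the conic bundle on the blow-up of $Q$ at a conjugate pair. In the first two cases $U(\R)$ is connected. In the third the exceptional pair is removable.

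From now on $\rho\geq3$. Since $B\cdot(K+B)=-2$, Riemann-Roch gives
\begin{equation}\label{RR}
h^0(R+K+B)\geq\tfrac12R\cdot(R+K)+R\cdot B
\end{equation}
for every effective divisor $R$. A component $\Gamma$ of a contractible curve has $\Gamma\cdot B\geq2$, so $|\Gamma+K+B|\neq\emptyset$.

Step 2) We claim that $|R+K+B|\neq\emptyset$ for every curve $R$ which is irreducible over $\R$ and has $K\cdot R<0$. Suppose not. Then $R$ is not contractible, so $R^2\geq0$ and $R$ is nef. Put $k=-K\cdot R$. As $|R+K|=\emptyset$, Riemann-Roch gives $k\geq R^2+2$. By \eqref{RR} we have $R\cdot B\leq k/2$, so $t=k-R\cdot B\geq1$. For every component $\Gamma$ of a contractible curve,
\[
(R+tK)\cdot\Gamma=R\cdot\Gamma-t=R\cdot(\Gamma+K+B)\geq0.
\]
By the cone theorem $R+tK$ is nef. But $R\cdot(R+tK)=R^2-tk<0$, a contradiction.

Step 3) Suppose that $K\cdot(K+B)\leq0$, and let $E$ be a contractible curve. As $K+B$ is not pseudo-effective, there is a largest $n\geq0$ with $|E+n(K+B)|\neq\emptyset$. A real member of this system has negative intersection with $K$. One of its $\R$-irreducible components then contradicts Step 2.

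So $K\cdot(K+B)\geq1$. Since $|2K+B|=\emptyset$, Riemann-Roch gives $h^0(-K-B)\geq K\cdot(K+B)\geq1$. A real member of $|-K-B|$ has an $\R$-irreducible component $R$ with $K\cdot R<0$, and by Step 2 it equals $R$. Thus
\[
-K\sim B+R,\qquad R\cdot B=2,\qquad R\cdot(R+K)=-2.
\]
A contractible curve other than $R$ would be removable. So $R$ is the only contractible curve, and it is a real $(-1)$-curve.

Step 4) Contract curves until the Picard rank is $2$. A pair of disjoint conjugate $(-1)$-curves has no real point, so the first such pair to appear would lift to $V$. Hence none appears, only real curves are contracted, and we end on some $\F_n$. So conjugation acts trivially on $\Pic(V_\C)$, and $R$ is the only $(-1)$-curve of $V_\C$. The induced $\PP^1$-fibration has a single singular fiber, with $\rho-1$ components. In it, $R$ has multiplicity at least two and at most two neighbors.

A smooth rational curve of self-intersection at most $-2$ has non-positive intersection with $B+R$. So it lies in $B$ as soon as it meets $B+R$. It follows that $B$ contains all components of the singular fiber other than $R$, as well as a section of negative self-intersection. As $B$ has degree $2$ on the fibers, it contains a second section. So $B$ has at least $\rho$ components and is not negative definite.

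If $R$ were in $B$, it would have three neighbors in $B$. This is impossible, because sections do not meet $R$. Each component $D$ of $B$ then satisfies $D\cdot(B-D)\leq D\cdot(B+R-D)=2$, so $B$ is a chain. It contains no $(-1)$-curve and is not negative definite, so it has a component $D$ with $D^2\geq0$.

If $D$ is not a tip, blow up nodes until $D^2=0$. Blowing up one of the two nodes on $D$ and contracting $D$ changes the self-intersections of its neighbors by $(\pm1,\mp1)$. So we can make its left neighbor a $0$-curve, and repeat until the left tip is a $0$-curve. These operations change neither $U$ nor the log discrepancies. Hence $U$ has a toric fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\,a)]
For an adapted ruling we have $(K_V+B+C)\cdot F=-1$, so biddability implies $\kappa_\R=-\infty$, as in \cite[Proposition 21]{DM21}.

Conversely, let $(V,B)$ be a modification of $(\PP^2_\R,L_\infty)$ such that $(V,B+C)$ is a real pair with $\kappa(V,K_V+B+C)=-\infty$. The real locus of its complement is $\R^2\setminus C(\R)$, which is disconnected. Contract removable curves of $(V,B+C)$ as long as possible. Each contraction keeps the real locus of the complement disconnected, so the boundary never becomes empty. We obtain a morphism $\tau:V\to V'$ to a real pair $(V',B')$ such that
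\begin{equation}\label{eff}
K_V+B+C-\tau^*(K_{V'}+B')\geq0.
\end{equation}
Proposition \ref{minimal} applies to $(V',B')$. We now find a fibration of $V'\setminus B'$ whose valuation $H$ is either $C$ or has its center on $V$ contained in $B$.

If $V'\setminus B'$ has a toric fibration, then by \eqref{eff} its valuation $H$ also has log discrepancy zero for $(V,B+C)$. Its center is a component or a node of $B+C$, as required.

Otherwise $B'$ is irreducible and $B'^2>0$. Blowing up any real point $b\in B'$ makes $B'$ a non-negative tip, and gives a fibration with $H$ centered at $b$. If $B'\neq\tau(C)$, choose $b$ outside the image of the exceptional locus of $\tau$. If $B'=\tau(C)$, choose the point $b=\tau(B)$. In the latter case, the real curves contracted by $\tau$ are independent in $P(V)$, so by \eqref{basis} they are exactly the components of $B$. Every real point of $\tau^{-1}(b)$ then lies on $B$, and so does the center of $H$.

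The valuation $H$ is the only one which is horizontal for this fibration and is not a curve of $V'\setminus B'$. If $H=C$, a general real fiber would give a circle in $\R^2$ crossing $C(\R)$ transversally exactly once. This is impossible, since $C(\R)$ separates $\R^2$. So $C$ is vertical. Blowing up the successive centers of $H$ gives a modification of $(V,B)$ with an adapted ruling.
\end{proof}

\subsection{Multiplicity: a criterion for rectifiability}

The next lemma produces adapted rulings.

\begin{lem}\label{pencil}
Let $S$ be a smooth surface, identified with $\A^2_\R$ by a birational diffeomorphism. Let $T\subset S$ be a curve isomorphic to $\A^1_\R$ with $S\setminus T=\Spec\R[x^{\pm1},s]$, and let $h=x(1+s^2)^{\pm1}$. Suppose that $h$ has no point of indeterminacy in $S(\R)$ and that $\ord_Th\neq0$. Then $h$ defines a ruling of a modification of $(\PP^2_\R,L_\infty)$. Its inner components are $T$, with multiplicity $|\ord_Th|$, and the curves $h=a$ for $a\in\R^*$, with multiplicity one.
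\end{lem}

\begin{proof}
The base points of $h$ are resolved by a modification $(V,B)$. Since the function field is $\R(h,s)$, we get a $\PP^1$-fibration. The points of its generic fiber lying outside $S\setminus T$ are $s=\pm i$ and $s=\infty$. The first two give non-real curves of $V$. The last gives a real section, which is not $T$ and hence lies in $B$. So $B\cdot F=1$. On $S\setminus T$, the fibers of $h$ over $0$ and $\infty$ have no real points, and the other real fibers are reduced and irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\,b) and c)]
By Theorem \ref{C}, $S$ has at most one multiple fiber. Consider adapted rulings for two equivalent embeddings. On a common modification, they become two simple rulings of one real pair $(V,B+C)$. For this pair, the fiber at infinity and the fiber containing $C$ are special and have no inner component. There is a third special fiber exactly when $m(f)>1$, and its inner component has multiplicity $m(f)$. If one of the two rulings has such a fiber, then by Theorem \ref{rigid} so does the other, with the same multiplicity. This proves b). Since a line has $m(f)=1$, it also proves that the conditions in c) are necessary.

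That $m(f)=1$ implies rectifiability is \cite[Proposition 24]{DM21}, which rests on \cite[\S4.2]{DM17}. Here is a short proof. Let $C$ be the fiber over $x=0$ of a fibered model $S$ whose other fibers are reduced, and let $m=\ord_Cx$. If $m=1$, then $S$ is a trivial $\A^1$-bundle and $C$ is a line.

If $m\geq3$, write $S\setminus C=\Spec\R[x^{\pm1},s]$. The sequence of points leading to $C$ contains a satellite point. Choose the section $s=0$ through the free points that precede the first satellite point. Then $\ord_Cs$ is not a multiple of $m$. Multiplying $s$ by a power of $x$, we may assume that $\ord_Cs=-c$ with $0<c<m$. The sections $s=\pm i$ do not meet the multiple fiber $C$. So near $S(\R)$ the function $h=x(1+s^2)$ has divisor $(m-2c)C$, and $m-2c$ is odd. By Lemmas \ref{pencil} and \ref{model}, we obtain a new fibered model in which $C$ has multiplicity $|m-2c|<m$ and all other fibers are reduced. We conclude by induction.
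\end{proof}

\section{Families of biddable non-rectifiable lines}

\begin{prop}\label{examples}
For $n\geq1$ and $j\in\{0,1\}$, the map
\[
f_{n,j}:t\mapsto\Big(1+t^2,\;t(1+t^2)^j+\frac1{(1+t^2)^n}\Big)
\]
is a biddable rational smooth embedding of degree $2n+j+2$, with $m(f_{n,j})=2n+2j+1$. In particular it is not rectifiable.
\end{prop}

\begin{proof}
Let $m=2n+2j+1$ and $T=\{x=0\}\subset\A^2_\R$. With $s=(x^ny-1)/x^{n+j}$, we have $\A^2_\R\setminus T=\Spec\R[x^{\pm1},s]$. The denominator of
\[
h=\frac{x}{1+s^2}=\frac{x^m}{x^{m-1}+(x^ny-1)^2}
\]
has no real zero, and $\ord_Th=m$. The curve $C=\{h=1\}$ has the equation $x^m=x^{m-1}+(x^ny-1)^2$, of degree $2n+j+2$. It is disjoint from $T$, and it is the parabola $x=1+s^2$ in the coordinates $(x,s)$. So it is smooth at its real points, it is parametrized by $f_{n,j}$ with $t=s$, and its only real place at infinity is $t=\infty$. By Lemma \ref{pencil}, $h$ is an adapted ruling whose only multiple inner component is $T$. Theorem \ref{A} now applies.
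\end{proof}

The degrees $2n+j+2$ run through all integers $d\geq4$, and the integers $m(f_{n,0})$ run through all odd $m\geq3$. Embeddings of degree at most three are rectifiable by \cite[Proposition 31]{DM21}. This proves Theorem \ref{B} except for its last assertion.

\section{Classification up to degree four}

The following proposition completes the proof of Theorem \ref{B}. It also shows that $m(f)$, which decides rectifiability, does not classify biddable embeddings.

\begin{prop}
Every rational smooth embedding of degree at most four is equivalent to exactly one of the curves
\[
y=0,\qquad(xy-1)^2+x^2=x^3,\qquad(xy-1)^2+x^4=x^3.
\]
The last two have $m(f)=3$.
\end{prop}

\begin{proof}
By \cite[Propositions 31 and 33]{DM21}, such an embedding is rectifiable unless it is a quartic with a singular point of type $A_5^*$, or of type $A_6$ with tangent different from $L_\infty$. In these two cases, the proof of \cite[Lemma 37]{DM21} makes $C$ a reduced fiber of a fibered model $S$ with one multiple fiber, of multiplicity $3$. The completed multiple fiber has five components, and its inner component $T$ is its only $(-1)$-curve. Hence $m(f)=3$, and $f$ is not rectifiable.

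Such a fiber is obtained by three blow-ups leading to a monomial component with exponents $(3,c)$, where $c\in\{1,2\}$, followed by the blow-up of a real free point on it. In the coordinates of \S\ref{vectors}, this point is $u^3/x^c=a$ for some $a\in\R^*$. Rescaling $x$ and then $u$, we may assume that $C=\{x=1\}$ and $a=1$. So $c$ determines the pair $(S,C)$ up to isomorphism.

Conversely, $c$ is an invariant of the equivalence class. By Theorem \ref{rigid}, two adapted rulings on a common modification have the same section, and their multiple fibers have the same real part. After the non-real components have been contracted, the self-intersections of the real ones are determined by their multiplicities. Contracting the $(-1)$-curves of $B$ in the fiber then gives the same weighted graph for both rulings. In this graph, the component meeting $H$ has self-intersection $-3$ if $c=1$ and $-2$ if $c=2$.

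Both values occur. The first quartic is the image of $f_{1,0}$. The second is parametrized by $t\mapsto\big((1+t^2)^{-1},\,1+t^2+t(1+t^2)^{-1}\big)$, and it is the fiber $h=1$ of
\[
h=\frac1{x(1+s^2)}=\frac{x^3}{x^4+(xy-1)^2},\qquad s=\frac{xy-1}{x^2},
\]
to which Lemma \ref{pencil} applies with $x^{-1}$ in place of $x$. For both quartics, $s$ is a fiber coordinate of the ruling $h$, and $\ord_Th=3$ along $T=\{x=0\}$. The order of $s$ along $T$ is $-1$ for the first quartic and $-2$ for the second. Since this order is congruent to $c$ modulo $3$, we get $c=2$ and $c=1$ respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM75} S. S. Abhyankar and T. T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148-166.

\bibitem{BD18} J. Blanc and A. Dubouloz, \emph{Algebraic models of the Euclidean plane}, \'Epijournal G\'eom. Alg\'ebrique 2 (2018), Article Nr. 14.

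\bibitem{DM16} A. Dubouloz and F. Mangolte, \emph{Real frontiers of fake planes}, Eur. J. Math. 2 (2016), 140-168.

\bibitem{DM17} A. Dubouloz and F. Mangolte, \emph{Fake real planes: exotic affine algebraic models of $\R^2$}, Selecta Math. 23 (2017), 1619-1668.

\bibitem{DM21} A. Dubouloz and F. Mangolte, \emph{Algebraic models of the line in the real affine plane}, Geom. Dedicata 210 (2021), doi:10.1007/s10711-020-00539-1. Statements are numbered as in the revised version of arXiv:1805.11406. The first version is hal-01802038v1.

\bibitem{FJ04} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{Fn12} O. Fujino, \emph{Minimal model theory for log surfaces}, Publ. RIMS Kyoto Univ. 48 (2012), 339-371.

\bibitem{Fu79} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979), 106-110.

\bibitem{Is96} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585-652.

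\bibitem{Ko97} J. Koll\'ar, \emph{Real algebraic surfaces}, arXiv:alg-geom/9712003.

\bibitem{KM83} N. M. Kumar and M. P. Murthy, \emph{Curves with negative self-intersection on rational surfaces}, J. Math. Kyoto Univ. 22 (1982/1983), 767-777.

\bibitem{MS80} M. Miyanishi and T. Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11-42.

\bibitem{RV05} F. Ronga and T. Vust, \emph{Diffeomorfismi birazionali del piano proiettivo reale}, Comment. Math. Helv. 80 (2005), 517-540.

\bibitem{Ru81} P. Russell, \emph{On affine-ruled rational surfaces}, Math. Ann. 255 (1981), 287-302.

\end{thebibliography}
\end{document}
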